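# THE GUROV–RESHETNYAK CONDITION FOR ARBITRARY MEASURES: SHARP DEPENDENCE ON THE DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact order, in the dimension $n$, of the reverse Hölder and John–Nirenberg inequalities on cubes for arbitrary absolutely continuous measures. The gain in the exponent is $1/n$ for $A_\infty$ weights, and the John–Nirenberg rate is $(\log n)/n$. The earlier bounds were exponentially small. We also show that integrability itself deteriorates at least like a power of $n$.

In what follows $Q_0\subset\mathbb R^n$ is a cube and $\mu$ is a finite, absolutely continuous measure on $Q_0$. Cubes are closed, with sides parallel to the axes. For $\mu(Q)>0$ put
$$f_Q=\frac1{\mu(Q)}\int_Qf\,d\mu,\qquad \Omega(f;Q)=\frac1{\mu(Q)}\int_Q|f-f_Q|\,d\mu .$$

**Definition.** Let $0<\varepsilon<2$. A nonnegative $f\in L^1_\mu(Q_0)$ belongs to the Gurov–Reshetnyak class $GR_\mu(\varepsilon)$ if $\Omega(f;Q)\le\varepsilon f_Q$ for every cube $Q\subset Q_0$ of positive measure. Equivalently,
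$$\int_Q(f-f_Q)_\pm\,d\mu\le\frac\varepsilon2f_Q\,\mu(Q).\tag{1}$$

The class goes back to [3]. Its exact integrability exponent on the line was found in [5]. Korenovskyy, Lerner and Stokolos [6] proved, for every $\mu$, that the union of these classes is $A_\infty(\mu)$. They also obtained a reverse Hölder inequality with $p-1$ of order $1/(B(n)\varepsilon)$. Here $B(n)$ is the overlap in a Besicovitch-type lemma from [10], which is exponential in $n$. The same loss occurs in the John–Nirenberg inequality of [10] and the reverse Hölder inequality of [12]; see the discussion in [9].

If the hypotheses hold on all rectangles, the rising sun lemma of [7] gives dimension-free bounds [9]. For cubes and Lebesgue measure, Wik [14] proved the John–Nirenberg inequality [4] with rate $n^{-1/2}$; see also [1], and [2] for the question of an absolute rate. That method compares the volumes of neighbouring cubes and does not apply to general measures.

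Here we determine the true size of the loss for general measures. Write
$$m=\min(n,1/\varepsilon),\qquad \Lambda(n,\varepsilon)=\frac{\log(1+m)}{n\varepsilon}.$$
The letters $c,C$ denote positive absolute constants, except that in Lemma 1 and in part (i) below they may depend on $\varepsilon_0$.

**Theorem 1.**

(i) *Let $0<\varepsilon\le\varepsilon_0<2$. There are $A,c>0$, depending only on $\varepsilon_0$, such that for all $n$, all $\mu$ and all $f\in GR_\mu(\varepsilon)$,*
$$\int_{Q_0}(f-e^{An\varepsilon}s)_+\,d\mu\le\frac1{1+cm}\int_{Q_0}(f-s)_+\,d\mu\qquad(s\ge f_{Q_0}),\tag{2}$$
*and, for $1\le p\le1+c\Lambda(n,\varepsilon)$,*
$$(f^p)_{Q_0}\le2\,(f_{Q_0})^p.\tag{3}$$

(ii) *For all large $n$ and all $0<\varepsilon<2$ there are $\mu$ and $f\in GR_\mu(\varepsilon)$ for which (3) fails when $p>1+C\Lambda(n,\varepsilon)$.*

We begin with two consequences of (1).

**Lemma 1.** *Let $f\in GR_\mu(\varepsilon)$, $\varepsilon\le\varepsilon_0$, and $f_Q>0$. For a suitable $a=a(\varepsilon_0)$ put $L(t)=\{e^{-a\varepsilon}t<f<e^{a\varepsilon}t\}$. Then*
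$$\mu(Q\cap L(f_Q))\ge c\mu(Q).\tag{4}$$
*If $S\subset Q$ is a cube with $|\log(f_S/f_Q)|\ge K\varepsilon$, then*
$$\int_S(f-f_Q)_+\,d\mu\le Ce^{-cK}\varepsilon f_Q\,\mu(Q).\tag{5}$$

*Proof.* Let $\theta=(2+\varepsilon_0)/4$. Take $a\ge1/(1-\theta)$ so large that $1-\varepsilon/(2\theta)\ge e^{-a\varepsilon}$ for $\varepsilon\le\varepsilon_0$. As in [6, Theorem 1], (1) shows that $f\le e^{-a\varepsilon}f_Q$ on at most a fraction $\theta$ of $Q$. Likewise $f\ge e^{a\varepsilon}f_Q$ on at most a fraction $1/(2a)$. This gives (4).

Join $S$ to $Q$ by a continuous increasing family of cubes. Put $\varrho=1-\theta$ if $f_S\ge f_Q$, and $\varrho=\theta$ otherwise. Choose in the family $Q=Q^0\supset\dots\supset Q^N\supset S$ with $\mu(Q^{i+1})=\varrho\mu(Q^i)$ and $\mu(S)>\varrho\mu(Q^N)$. Applying (1) at each step gives
$$|\log(f_S/f_Q)|\le a(N+1)\varepsilon,\qquad\int_Sf\,d\mu\le\theta^Nf_Q\,\mu(Q).$$
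The second estimate is obvious if $f_S<f_Q$. In the other case each step multiplies the integral by at most $1-\theta+\varepsilon/2\le\theta$. Hence
$$\int_S(f-f_Q)_+\,d\mu\le\Big(\frac\varepsilon2+\log_+\frac{f_S}{f_Q}\Big)\int_Sf\,d\mu\le C(N+1)\theta^N\varepsilon f_Q\,\mu(Q).$$
Since $N+1\ge K/a$, (5) follows. □

Our substitute for Besicovitch's theorem uses a random grid, a device familiar from non-homogeneous analysis [11]. Let $Q_0=[0,1]^n$ and $8n\le2^{k_0}<16n$. For $k<k_0$ let $\mathcal T_k$ consist of the dyadic cubes of side $\ell_k=2^{-k}$.

Choose $\tau$ uniformly in $[1,2]$ and put $\ell_k=\tau2^{-k}$ for $k\ge k_0$. Let $N=\lfloor1/\ell_{k_0}\rfloor$ and choose $J$ uniformly in $\{1,\dots,N-1\}$. Place $J$ adjacent intervals of length $\ell_{k_0}$ at the left end of $[0,1]$ and $N-J$ at the right end. Their products form $\mathcal T_{k_0}$, and successive dyadic subdivisions give $\mathcal T_k$ for $k>k_0$. The gap in $[0,1]$ lies in $(J\ell_{k_0},(J+1)\ell_{k_0})$. So a given point of $Q_0$ is left uncovered with probability at most $n/(N-1)\le1/2$.

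Independently choose $u$ uniformly in $[0,1]^n$, and write $\omega=(\tau,J,u)$. For $D=\prod[b_i,b_i+\ell_k]\in\mathcal T_k$, $k\ge1$, put
$$H=\prod_i\,[\,b_i-(2+u_i)\ell_k,\ b_i+(4-u_i)\ell_k\,].$$
Let $S$ be either $D$ or a cube of $\mathcal T_{k-1}$ overlapping $D$; then $S\subset H$. Move each cube $(1-s)S+sH$, $0\le s\le1$, into $Q_0$ by the shortest translation, or replace it by $Q_0$ if its side exceeds $1$. This preserves inclusions. We obtain a continuous increasing family of subcubes of $Q_0$, of side at most $6\ell_k$, called a *path of generation $k$ starting at $S$*. Paths built from the same $D$ have the same last cube.

Fix an interior point $y$ of $Q_0$. If a path reaches $y$, let $Q'$ be its first cube containing $y$. The *type* $\Pi$ of the path is $\mathbb R^n$ if $y\in S$. Otherwise $y\in\partial Q'$, and $\Pi$ is the first of the half-spaces $\{\pm(x_i-y_i)\ge0\}$ that contains $Q'$. There are $2n+1$ types, and always $S\subset\Pi$.

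**Lemma 2.** *There is a set $Z=Z(y)$ of at most $Cn$ integers with the following property. Let $k\notin Z$, $\rho>0$ and $B=\{x\in Q_0:\|x-y\|_\infty\le\rho\}$. With probability at least $1-C^n\sqrt{2^k\rho}$, every path of generation $k$ that reaches $y$ satisfies $Q'\supset B\cap\Pi$.*

*Proof.* Put $d_j=\min(y_j,1-y_j)$. Let $Z$ consist of all $k\le k_0$ and all $k$ with $1/2\le2^kd_j\le16$ for some $j$. Fix $k\notin Z$ and write $\ell=\ell_k\le1/8$. We may assume that $\eta=\sqrt{2^k\rho}\le1/2$.

For a path reaching $y$, the translations do not change intersections with $B$. Indeed, if $d_j>8\ell$, no translation occurs in coordinate $j$. Otherwise $d_j<\ell/2$, say $y_j<\ell/2$. A side that is translated then contains $[0,\ell]$ both before and after the translation. So we may ignore the translations.

For fixed $Y\ge0$, the probability that $|Y-i\tau|\le\eta$ for some integer $i\ge1$ is at most $6\eta$. This is because the possible $i$ lie in a range $[i_0,3i_0]$, and each contributes at most $2\eta/i$. Hence, outside an event of probability $12n\eta$, every $y_j$ is farther than $\eta2^{-k}\ge\rho$ from all grid endpoints of generations $k-1$ and $k$, other than $0$ and $1$. Fix such a grid.

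If $y\in S$, then $B\subset S$. If $y_i$ lies outside the $i$-th side of $S$, let $s_i$ be the time at which the moving side reaches $y_i$ (we allow $s_i>1$). Endpoints move with speeds between $\ell$ and $3\ell$, so $s_i\ge\eta/6$. The time $s_i$ depends only on $u_i$. For $j\ne i$, each endpoint of the $j$-th side at time $s_i$ is affine in $u_j$ with slope $-s_i\ell$. It lies within $\rho$ of $y_j$ with probability at most $12\eta$.

For the fixed grid, at most $2\cdot12^n$ paths start close enough to reach $y$. Discard the above events for all these paths and all $i\neq j$. A path then reaches $y$ at the largest time $s_i$, and its other sides at that time contain $[y_j-\rho,y_j+\rho]$. Thus $Q'\supset B\cap\Pi$. □

The next proof chooses one point close to $y$ in each class of directions, as in the proofs of Besicovitch's theorem and of Stone's lemma [13]. Lemma 2 lets us use $2n$ half-spaces in place of exponentially many cones.

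**Covering Lemma.** *There is an absolute $C_0$ such that the following holds. Let $\sigma$ be a finite measure on $Q_0$, let $L\subset Q_0$, and let $\alpha,\beta>0$. Suppose that to each pair $(x,\omega)$ in a set $W$ we assign, measurably, a path built from $\omega$ and starting at a cube $S\ni x$, and a cube $Q$ on this path with $\mu(Q)>0$, so that*
$$\sigma(Q)\le\beta\mu(Q),\qquad\sigma(S)\le C_0^{-n}\beta\mu(Q),\qquad\mu(Q\cap L)\ge\alpha\mu(Q).$$
*Then $(\sigma\times\mathbb P)(W)\le18\,n\,\beta\,\mu(L)/\alpha$.*

*Proof.* Write $|W|=(\sigma\times\mathbb P)(W)$. By monotone convergence we may assume that the generations are bounded. Put
$$\Phi_W(y)=\int_W\frac{\chi_{Q(x,\omega)}(y)}{\mu(Q(x,\omega))}\,d\sigma(x)\,d\mathbb P(\omega).$$
Then $\int\Phi_W\,d\sigma\le\beta|W|$. By Chebyshev's inequality, the set $W'=\{(x,\omega)\in W:\Phi_W(x)\le2\beta\}$ satisfies $|W'|\ge|W|/2$.

Fix an interior point $y$ and a type $\Pi$. Consider the pairs in $W'$ for which $y\in Q$ and the path has type $\Pi$. If there are any, choose one, $(x^*,\omega^*)$, of largest generation $k^*$. Then $x^*\in\Pi$ and $\|x^*-y\|_\infty\le\rho:=12\cdot2^{-k^*}$.

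The pairs with $x^*\in Q$ contribute at most $\Phi_W(x^*)\le2\beta$ to $\Phi_{W'}(y)$. For each remaining pair, either its generation $k$ lies in $Z$, or $\omega$ lies in the exceptional event of Lemma 2. For fixed $k$ and $\omega$ there are at most $2\cdot12^n$ possible cubes $S$, and the points assigned to one $S$ contribute at most $C_0^{-n}\beta$. So the remaining pairs contribute at most
$$2\cdot12^nC_0^{-n}\beta\Big(Cn+C^n\sum_{k\le k^*}\sqrt{12\cdot2^{k-k^*}}\Big)\le\beta$$
if $C_0$ is large. Summing over the types gives $\Phi_{W'}(y)\le3(2n+1)\beta\le9n\beta$. Finally,
$$\alpha|W'|\le\int_L\Phi_{W'}\,d\mu\le9n\beta\mu(L).\qquad\square$$

*Proof of Theorem 1.* (i) Assume $f_{Q_0}>0$. Put $K=An/4$ and $R=e^{K\varepsilon}$, where $A\ge8a$ is large. Set
$$d\sigma=(f-sR^4)_+\,d\mu,\qquad\psi=(f-s)_+-(f-sR^4)_+,\qquad I=\int_{Q_0}\psi\,d\mu.$$
Inequality (2) amounts to $\sigma(Q_0)\le CI/m$.

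For $sR\le t\le sR^4$ we have
$$\psi\ge t(e^{-a\varepsilon}-R^{-1})\ge c\,m\varepsilon t\quad\text{on }L(t).\tag{6}$$
The sets $L(sR^2e^{2ja\varepsilon})$, $1\le j\le n$, are disjoint. Hence we can fix $t\in[sR^2,sR^3]$ with
$$n\varepsilon t\,\mu(L(t))\le CI/m.\tag{7}$$

The pairs $(x,\omega)$ for which the grid covers $x$ have measure at least $\sigma(Q_0)/2$. For almost every such pair, the means over the cubes $T_k(x)\in\mathcal T_k$ containing $x$ tend to $f(x)>sR^4$. Let $k$ be the first index with $f_{T_k(x)}>t/R$, and put $D=T_k(x)$. Note that $k\ge1$.

First consider the pairs with $f_D\le tR$. By (1), (4) and (6),
$$\sigma(D)\le\varepsilon f_D\,\mu(D)\le\frac Cm\int_D\psi\,d\mu.$$
For fixed $\omega$, maximality splits these cubes into two non-overlapping families, according as $k<k_0$ or $k\ge k_0$. So these pairs have measure at most $CI/m$.

Now let $f_D>tR$, and put $P=T_{k-1}(x)$, so that $f_P\le t/R$. The paths starting at $D$ and at $P$ have the same last cube. Hence one of them contains a cube $Q$ with $f_Q=t$. Take the first such cube, preferring the path from $D$. Its starting cube satisfies $|\log(f_S/t)|\ge K\varepsilon$. By (1), (4) and (5), the Covering Lemma applies with $\beta=\varepsilon t$ and $L=L(t)$, provided $A$ is large. By (7), these pairs also have measure at most $CI/m$. This proves (2).

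To get (3), normalize $\mu(Q_0)=f_{Q_0}=1$. Put $q=(1+cm)^{-1}$ and $R_1=e^{An\varepsilon}$, and define $p$ by $R_1^{p-1}=q^{-1/2}$. Then $p-1\ge c\Lambda(n,\varepsilon)$ and $p\varepsilon\le C\log(2+m)/m$. By (1) and (2),
$$\int(f^p-1)_+\,d\mu\le p\sum_{j\ge0}R_1^{(j+1)(p-1)}\int(f-R_1^j)_+\,d\mu\le p\varepsilon\sum_{j\ge0}q^{(j-1)/2}\le C.$$
By Hölder's inequality, $\int f^{1+\vartheta(p-1)}d\mu\le(1+C)^\vartheta\le2$ for all small $\vartheta>0$.

(ii) We describe examples by distributing mass in $Q_0$ and attaching a real *label* $\lambda$ to it; formally, this is a measure on $Q_0\times\mathbb R$. Let $\mu$ be its projection and $f(x)$ the conditional mean of $e^{\kappa\lambda}$ given $x$, where $0<\kappa\le1/2$. Put
$$E(v)=1+|e^{\kappa v}-1|/\kappa.$$
Then $E(v+v')\le E(v)E(v')$ and $e^{\kappa v}\le E(v)\le(1+|v|)e^{\kappa v_+}$.

Call a mass distribution *centered at $\lambda^\circ$* if the mean of $E(\lambda-\lambda^\circ)$ is at most an absolute constant. Suppose that the mass in every cube is centered somewhere, with constant $C$. Then the mean of $|f-e^{\kappa\lambda^\circ}|$ over that cube is at most $C\kappa e^{\kappa\lambda^\circ}$. Hence
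$$f\in GR_\mu(\varepsilon)\quad\text{for}\quad\kappa=\varepsilon/(4C).\tag{8}$$

Choose $K$ with $e^K=2^{n-1}E(K)$; thus $K\asymp n$. At each vertex of $[0,1]^n$ with $x_1=0$, fill the corner cube of side $0.01$ uniformly with mass $1$ and label $0$. On the column $[0.7,0.8]\times[0.49,0.51]^{n-1}$ put $u=10K(x_1-0.7)$. Give the column mass $e^u\,du$, uniform on cross-sections, and label $-u$. There is no other mass.

A cube that misses the column meets at most one corner, and is centered at $0$. Otherwise let $u_1$ be the largest value of $u$ in the cube. Its part of the column is centered at $-u_1$. If it meets exactly one corner, its side is at least $0.69$, so it contains the whole part $u\le u_1$ of the column. Since $E(u_1)\le Ce^{u_1}$, it is still centered at $-u_1$. If it meets two corners, it contains the entire column, and it is centered at $-K$ by the choice of $K$.

Thus (8) applies. Moreover, $f_{Q_0}\le e^{-\kappa(K-C)}$, while $f=1$ on a fraction at least $1/(2E(K))$ of $Q_0$. So (3) implies
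$$e^{p\kappa(K-C)}\le4E(K)\le C(1+m)e^{\kappa K}.$$
For large $n$ this gives $p-1\le C\Lambda(n,\varepsilon)$. □

**Corollary.** *If $\Omega(g;Q)\le1$ for all cubes $Q\subset Q_0$, then*
$$\mu\{|g-g_{Q_0}|>t\}\le2\exp\Big(-c\,\frac{\log(n+1)}n\,t\Big)\mu(Q_0)\qquad(t>0),$$
$$\Big(\frac1{\mu(Q_0)}\int_{Q_0}|g-g_{Q_0}|^q\,d\mu\Big)^{1/q}\le C_q\,n^{1-1/q}\qquad(1\le q<\infty).$$
*Both orders in $n$ are best possible. For the first inequality this remains true if $2$ is replaced by any absolute constant.*

*Proof.* By truncation we may assume that $g$ is bounded. Let $\mu(Q_0)=1$. Apply (2) to $N\pm g$ with $\varepsilon=1/(N-\|g\|_\infty)$, let $N\to\infty$, and iterate. We obtain
$$\int(|g-g_{Q_0}|-jAn)_+\,d\mu\le(1+cn)^{-j}\qquad(j=0,1,\dots).$$
For $t\ge2An$, take $j=\lfloor t/(2An)\rfloor$. For smaller $t$, use Chebyshev's inequality and
$$\min(1,1/t)\le2/(1+t)\le2(1+2An)^{-t/(2An)}.$$
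The $q$-th moment is at most $q\sum_j((j+1)An)^{q-1}(1+cn)^{-j}$, which gives the second inequality.

For sharpness, repeat the last example with $E(v)=1+|v|$ and $g=\lambda$. Then $\Omega(g;Q)\le C$ for all $Q$, while $g-g_{Q_0}\ge cn$ on a fraction $c/n$ of $Q_0$. □

By [6, Theorem 1], the $A_\infty(\mu)$ condition $\mu\{x\in Q:f>\beta f_Q\}>\alpha\mu(Q)$ implies $GR_\mu(2(1-\alpha\beta))$. Hence such weights satisfy (3) with $p=1+c(\alpha,\beta)/n$.

The function in part (ii) is bounded. One might therefore hope for a dimension-free exponent, at the price of a large constant in (3). This too is false.

**Theorem 2.** *There is an absolute $\gamma>0$ such that, for all large $n$ and all $0<\varepsilon<2$, there exist $\mu$ and $f\in GR_\mu(\varepsilon)$ with $f\notin L^p_\mu(Q_0)$ for $p=1+n^{-\gamma}/\varepsilon$.*

**Remark.** Let $p_n(\varepsilon)$ be the supremum of those $p$ for which $GR_\mu(\varepsilon)\subset L^p_\mu(Q_0)$ for every $\mu$. For $\varepsilon\le\varepsilon_0$ and large $n$, the two theorems give
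$$c(\varepsilon_0)\,n^{-1}\le\varepsilon\,(p_n(\varepsilon)-1)\le n^{-\gamma}.$$
We do not determine the exact power here. Both examples use the restriction $Q\subset Q_0$, and neither concerns Lebesgue measure.

The construction depends on an integer $K\ge4$ and a small absolute $\delta\in(0,1)$. Put
$$T=4K^2,\quad M=K(T+1),\quad\Delta=\frac\delta{M+5},\quad r_i=1+(i+2)\Delta,\quad\Theta=e^{3K^2},\quad\eta=\Theta^{-2M}.$$
We need densities that cubes of some sizes can tell apart and cubes of other sizes cannot. The proof uses additive secret sharing: a sum modulo a period is independent of any proper subset of its independent uniform summands.

**Lemma 3.** *Let $I,I'\subset[1,1+\delta]$ be nonempty compact sets at distance at least $\Delta$. There are positive trigonometric polynomials $\pi_0,\dots,\pi_K$, with real frequencies and constant term $1$, in at most $K^C$ variables, with the following properties. For a cube $P$ of side $r$, write $\pi_j(P)=\int_P\pi_j$.*

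(a) *If $r\in I'$, then $\pi_j(P)\le e^{1/T}\pi_{j'}(P)$ for all $j,j'$.*

(b) *If $r\in I$, then $\sum_{|j-j_0|>1}\pi_j(P)\le\eta\sum_j\pi_j(P)$ for some $j_0\in\{0,\dots,K\}$.*

*Proof.* For $R\in I'$, $y\in\mathbb R^4$ and $0\le\theta\le1/2$, put $\phi=\pi(2y_1+2y_2+y_3+y_4)/R$ and consider the density
$$1+\theta\cos\phi+\tfrac1{25}\theta^2\cos2\phi.$$
Its mean over the cube of side $r$ centered at $y$ is $G(\theta)=1+\theta a\cos\phi+\theta^2b\cos2\phi$. Here, with $x=\pi r/R$ and $\operatorname{sinc}x=(\sin x)/x$,
$$a=\operatorname{sinc}^2x\,\operatorname{sinc}^2(x/2),\qquad b=\tfrac1{25}\cos^2x\,\operatorname{sinc}^4x.$$
As $r/R\to1$ we have $a\asymp(r-R)^2$ and $b/a^2\to\pi^4/400\in(1/5,1/4)$. Hence, for small $\delta$,
$$|(\log G)'|\le C(r-R)^2,\qquad(\log G)''=-2b+(4b-a^2)\cos^2\phi+O(a^3)\le-c(r-R)^4.\tag{9}$$

Take a $c(NT)^{-1/2}$-net $R_1,\dots,R_S$ in $I'$, with $S\le C\sqrt{NT}$. For each $s$, take $N$ copies of the density with parameters $R_s,\theta_s$, and multiply all $NS$ densities in separate variables. Let the $\theta_s$ be independent and uniform on $[0,1/2]$, and put
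$$Y=4(K+1)\operatorname{dist}\Big(\sum_s\theta_s,\tfrac12\mathbb Z\Big).$$
Then $\lfloor Y\rfloor$ is uniform on $\{0,\dots,K\}$. Define $\pi_j$ as the conditional mean of the product given $\lfloor Y\rfloor=j$.

Let $r\in I'$. By (9), for some $s$ the integral of the product over $P$ varies with $\theta_s$ by a factor at most $e^{1/T}$. Since $Y$ is independent of the vector of the other parameters, (a) follows.

Let $r\in I$. Normalize the integral over $P$ to a probability density in $(\theta_s)$. Under it, $\lfloor Y\rfloor=j$ has probability $\pi_j(P)/\sum_i\pi_i(P)$. We use the standard concentration inequality (see [8]): for a density $e^{-V}$ on a convex set with $\nabla^2V\ge\varkappa\,\mathrm{Id}$, an $L$-Lipschitz function deviates from its mean by at least $1$ with probability at most $2e^{-\varkappa/(2L^2)}$. Here $\varkappa=cN\Delta^4$ by (9), and $L^2=16(K+1)^2S$. A sufficiently large fixed power $N$ of $K$ gives (b). □

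*Proof of Theorem 2.* The coordinates are divided into horizontal and vertical ones. Through the horizontal ones, a cube of side $r$ sees only four entries of a sequence $h$, at a place determined by $r$. Along these sequences, high labels descend to $0$ in small portions, each hidden behind a larger mass. The vertical coordinates make successive layers of mass visible at prescribed values of $r$.

*Step 1: the sequences.* Let $U$ be the uniform probability on sequences $h=(h_1,\dots,h_T)\in\{0,\dots,K\}^T$. Put $h_0=K$ and $h_{T+1}=0$.

Define probabilities $U_j$, $0\le j\le K$, as follows. For $j\ge1$, let $\tau_j-3K(K-j+1)$ be uniform on $\{1,\dots,K\}$, and let $\tau_0=\infty$. For $t<\tau_j$, the entries $h_t$ are independent and uniform on the admissible values within $3$ of $j$. For $t\ge\tau_j$, put $h_t=(j-t+\tau_j)_+$. Under each $U_j$ we have $|h_t-h_{t+1}|\le6$ for $1\le t\le T$.

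Put $\alpha_0=K^2$ and $\alpha_j=e^{-\kappa j}$ for $j\ge1$. Let $1\le t\le T$, let $W\ge0$ depend only on the entries with indices in $[t-1,t+2]$, and let $w_j\ge0$. If $w_j$ is nonincreasing, or if $t\le2$, then
$$\sum_j\alpha_jw_j\int E(j-h_t)\,W\,dU_j\le C\sum_j\alpha_jw_j\int W\,dU_j.\tag{10}$$

Indeed, if $\tau_j\ge t-1$, then $|j-h_t|\le3$; this settles $t\le2$. Otherwise the relevant entries are $x,(x-1)_+,\dots$, where $x=h_{t-1}<j$. By the spacing of the departure times, $\tau_x>t+2$ surely. So the same entries have probability at least $7^{-4}$ under $U_x$. For $x\ge1$, only one $j$ can produce them in this way, with probability at most $1/K$, and $\alpha_jE(j-h_t)\le CK\alpha_x$. For $x=0$, use $\sum_{j\ge1}\alpha_jE(j)\le2\alpha_0$. Since $w_j\le w_x$, (10) follows.

Let $I_t=[r_{Kt},r_{K(t+1)}]$ for $0\le t\le T$, with the first and last intervals extended to the ends of $[1,1+\delta]$. For $1\le t\le T$, apply Lemma 3 with $I=I_{t-1}\cup I_t$ and with $I'$ the union of the $I_u$, $u\notin[t-2,t+1]$. This gives densities $\pi^t_j$. Put $\pi_h(y)=\prod_t\pi^t_{h_t}$, with the factors in separate variables. These variables $y$ are the horizontal coordinates.

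*Step 2: the layers.* A layer is a measure on pairs $(h,j)$, where we call $j\in\{0,\dots,K\}$ the *site*. For $0\le t\le T$ and $0\le u\le K$, let $g_{Kt+u}(h)$ be the point of $[h_t-u,h_t+u]$ nearest to $h_{t+1}$. Thus $g_0=K$, $g_M=0$ and $|g_{i+1}-g_i|\le1$.

Let $B_i$ be $\Theta^{i-M-1}$ times the law of $(h,g_i(h))$ under $U$, and put
$$F=\sum_j\alpha_j\,U_j\times\delta_j,\qquad F'=\alpha_K\,U_K\times\delta_K.$$
For $0\le i\le M$, layer $i$ is $B_i$, except that layer $2K$ is $B_{2K}+F$. Layer $M+1$, denoted by $\Gamma$, is obtained by multiplying the sum of these layers by $E(j)$ and moving it to site $0$. The total masses satisfy $|F'|=e^{-\kappa K}$ and $|\Gamma|\le CK^2$.

The vertical coordinates form groups $k=0,\dots,M+1$. Each group has one *gate* coordinate and $d=(2K^2+2)(K+2)^2$ *code* coordinates. Put
$$\xi=\frac\Delta{10(M+3)},\qquad J_i=[(i+1)\xi,(i+2)\xi]\subset[0,\Delta/10]\quad(-1\le i\le M+1).$$
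For $0\le\lambda\le K$, let $\nu_{i,\lambda}$ be the product probability with the following factors in group $k$.

- If $i<k$, all factors are uniform on $J_i$.
- If $i\ge k$, the gate factor is uniform on $r_k+J_i$. Each code factor spreads mass $q_\lambda=(\lambda+1)/(K+2)$ uniformly on $J_k$, and mass $1-q_\lambda$ uniformly on $r_k-\Delta/2+J_k$.

Replace a unit mass at $(h,j)$ in layer $i$ by the measures $e^{-(\lambda-j)^2}\pi_h(y)\,dy\times\nu_{i,\lambda}$, with labels $\lambda=0,\dots,K$.

*Step 3: the measure.* We place copies $l=0,1,\dots$ of this structure in the unit cube. In copy $l$, the labels are increased by $Kl$, the vertical probabilities are dilated by $s_l$, and $\pi_h(y)$ is replaced by $c_l(y)\pi_h(y/s_l)$. Write $\rho_X=\int\pi_h\,dX$, and define
$$s_0=\tfrac12,\qquad c_0=1,\qquad c_{l+1}(y)=\frac{c_l(y)\,\rho_{F'}(y/s_l)}{4|\Gamma|},\qquad X_l(P)=\int_Pc_l(y)\rho_X(y/s_l)\,dy.$$
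For $l\ge1$, choose $s_l\le\xi s_{l-1}/2$ so small that two conditions hold in the horizontal unit cube. First, $c_l$ varies by a factor at most $2$ on cubes of side $2s_l$. Second, for $X=F'$ and $X=\Gamma$, the number $X_l(P)$ is within a factor $2$ of $|X|\int_Pc_l$ whenever $P$ has side at least $s_{l-1}$. This is possible by continuity and the Riemann–Lebesgue lemma.

If $P$ has side at least $s_l$, then $\Gamma_{l+1}(P)\le\frac12F'_l(P)\le\Gamma_l(P)/(2E(K))$. The integral of $E(\lambda-Kl)$ over the part of copy $l$ above $P$ is at most $C\Gamma_l(P)$. Summing a geometric series gives
$$\int_{\text{copies}>l,\ \text{above }P}E(\lambda-K(l+1))\le CF'_l(P).\tag{11}$$
In particular, $\mu$ is finite and $f\in L^1_\mu$.

On copy $l$ we have $f\ge e^{\kappa Kl}$. For $l\ge1$, this copy has mass at least $\frac12|\Gamma|\int c_l$, and $\int c_{l+1}\ge e^{-\kappa K}(8|\Gamma|)^{-1}\int c_l$. Therefore
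$$f\notin L^p_\mu\quad\text{if}\quad(p-1)\kappa K\ge\log(CK^2).\tag{12}$$

*Step 4: the mass in a cube.* It remains to show that every cube $Q=P\times V\subset Q_0$ is centered. Here "meets" means "carries positive mass of". Let $l$ be the first copy that $Q$ meets. Subtract $Kl$ from the labels, and measure lengths in units of $s_l$. Regard all later copies as layer $-1$; their vertical coordinates lie in $J_{-1}$. Let $r$ be the side of $Q$, and let $a\le b$ be the first and last layers it meets.

Every side of $V$ lies in $[0,\infty)$, so its right endpoint is at least $r$. This gives the following facts.

1. If $V$ meets a layer $i$ with $-1\le i\le M$, and $r>r_i+2\Delta$, then it meets layer $i+1$.
2. If $a<b$, then $r\ge r_b$, by the gate of group $b$. The code sides of the groups $a<k\le b$ then contain both of their intervals.
3. Consequently $\nu_{i,\lambda}(V)=\omega_iv(\lambda)$ for $\max(a,0)\le i\le b$, where $v$ is the product of the code factors of the groups $k\le a$. Here $\omega_i\le1$, with equality if $a<i<b$, or if $a<i=b$ and $r>r_b+2\Delta$.
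4. The function $v$ is a product of positive affine functions, so it is log-concave. It is nonincreasing if $r\ge r_b$, since a code side meeting the lower interval then contains the upper one. If $a=-1$, then $v\equiv1$.

Let $w_j=\max_\lambda v(\lambda)e^{-(\lambda-j)^2}$, and let $\lambda_j$ be the least maximizer. The logarithm of the maximized sequence has second differences at most $-2$. So the sequence has sum comparable to $w_j$ and is centered at $\lambda_j$. Comparing successive ratios gives $0\le\lambda_{j+1}-\lambda_j\le1$. Also $w_j\le e^{K^2}w_{j'}$ for all $j,j'$, and $w_j$ is nonincreasing when $v$ is. Since $E(\lambda_j-\lambda_{j'})\le E(j-j')$, the labels are centered whenever the sites, weighted by $w_j$, are.

*Case 1: $r>r_b+2\Delta$.* Then $b=M+1$, $w_j\le w_0$ and $\lambda_0=0$. Either only $\Gamma$ is met, or $\omega_b=1$. By the definition of $\Gamma$ and by (11), $Q$ is centered at $0$.

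Whenever $a=-1$ we have $r\ge1$, so fact 1 and this case apply to the copies from $l+1$ on. Thus the part of layer $-1$ in $Q$ is centered at $K$. By (11), we may treat it as a mass at site $K$, at most $C$ times the mass of $F'$ above $P$.

*Case 2: $r<r_b-2\Delta$.* Then $a=b$, and each code side of group $b$ meets only one interval. Its factor is proportional to $q_\lambda$ or to $1-q_\lambda$. Hence the second differences of $\log v$ are at most $-d/(K+2)^2=-2K^2-2$. The label distribution is $v$ times a positive combination of the sequences $e^{-(\lambda-j)^2}$, and this combination varies by a factor at most $e^{K^2}$. So the logarithm of the distribution has second differences at most $-2$, and $Q$ is centered at its mode.

*Case 3: $|r-r_b|\le2\Delta$.* Choose $t$ with $r\in I_t$. We may treat $c_l$ as a constant. By Lemma 3(a), up to bounded factors and a common normalization, $\pi_h(P)$ equals a function $W(h)$ of the entries with indices in $[t-1,t+2]$, where $\int W\,dU=1$. By Lemma 3(b), each of $h_t,h_{t+1}$ is within $1$ of a fixed value outside a set $\mathcal N$, determined by these two entries, with $\int_{\mathcal N}W\,dU\le2\eta$.

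Choose $i_*\in[Kt,K(t+1)]$ with $|i_*-b|\le2$. There is a site $j^\circ$ such that $|g_{i_*}-j^\circ|\le1$ outside $\mathcal N$. We show that the sites are centered at $j^\circ$. Write
$$[X]=\int w_jW\,dX,\qquad[X]_E=\int E(j-j^\circ)\,w_jW\,dX,\qquad\beta=\Theta^{-M-1}\min_jw_j.$$
Then $\beta\le[B_i]$ for every $i$. On four entries, any probability has density at most $(K+1)^4$ with respect to $U$. Hence $\mathcal N$ contributes at most
$$CK^6e^{2K}\eta\max_jw_j\le C\beta$$
to $[F]_E+\sum_i[B_i]_E$. We now treat each kind of mass in turn.

*The layers $B_i$ and $\Gamma$.* For $i\in\{b-1,b\}\cap[0,M]$ we have $|g_i-j^\circ|\le4$ outside $\mathcal N$, so $[B_i]_E\le C[B_i]$. If $b=M+1$, then $j^\circ\le2$, so $[\Gamma]_E\le C[\Gamma]$. If some $B_i$ with $i\le b-2$ is met, then $\omega_{b-1}=1$ and
$$\sum_{i\le b-2}[B_i]_E\le2e^{K^2+2K}\Theta^{-1}[B_{b-1}]\le C[B_{b-1}].$$

*The measure $F$.* If it is met, then $t\ge1$. Either $w_j$ is nonincreasing, or $a=b=2K$ and $t\le2$. On the support of $F$ outside $\mathcal N$ we have $|h_t-j^\circ|\le7$. So (10) gives
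$$[F]_E\le C[F]+C\beta\le C[F+B_{2K}].$$

*Layer $-1$.* If it is met, it contributes at most $C[F']_E$. When $b>2K$, this is at most $C[F]_E$, and $\omega_{2K}=1$. Let $b\le2K$, so that $t\le2$. If $|j^\circ-K|\le4$, this layer is itself centered at $j^\circ$. Otherwise $b\ge1$, because $|g_{i_*}-K|\le i_*$, and hence $\omega_0=1$. Also $|g_{i_*}-K|\le3$ on the support of $F'$, so $F'$ is carried by $\mathcal N$. Thus $[F']_E\le C\beta\le C[B_0]$.

So every cube is centered, and (8) gives $f\in GR_\mu(\varepsilon)$ with $\kappa=c\varepsilon$. The construction uses at most $K^C$ coordinates. More can be added by taking a product with Lebesgue measure. Choosing $K=\lfloor n^{1/C}\rfloor$ in (12) completes the proof. □
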